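\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ima}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{t1}{Theorem 1}
\newtheorem*{t2}{Theorem 2}

\begin{document}
\title[On a Theorem of Kac, Gilbert, and Simon]{A Commutator Proof of a Theorem of Kac, Gilbert, and Simon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simon showed that a rank one coupling of two cyclic selfadjoint operators has simple
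singular spectrum. We prove this using only the spectral theorem and the Schwarz
inequality, by exhibiting a cyclic vector.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

A theorem of Kac \cite{Kac} from 1963 says that the singular spectrum of a Schr\"odinger
operator on the line has multiplicity one. Gilbert \cite{Gil} later obtained it from the
theory of subordinate solutions, and Simon \cite[Theorem~2]{Sim} isolated the operator
theory behind it:

\begin{t1}
Let $A_1,A_2$ be bounded selfadjoint operators on $\calK_1,\calK_2$, with cyclic vectors
$\varphi_1,\varphi_2$. In $\calH=\calK_1\oplus\calK_2$, put $\varphi=\varphi_1+\varphi_2$.
For every real $\lambda\neq0$, the singular spectrum of
\begin{equation} \label{1.1}
C=A_1\oplus A_2+\lambda(\varphi,\dott)\varphi
\end{equation}
is simple.
\end{t1}

Simon's argument splits $\calH$ along the cyclic subspace of $\varphi$, identifies the
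complement by a Radon--Nikodym decomposition, and then appeals to the
Aronszajn--Donoghue theorem \cite{Aro,Don}. The analysis lies in that theorem, whose
usual proof rests on the behavior of a Borel transform at almost every point with respect
to a singular measure. Boundary values also underlie the extension of Kac's theorem to
star graphs by Simonov and Woracek \cite{SW}. Liaw and Treil \cite{LT1,LT2} reach the
Aronszajn--Donoghue theorem by another route, through two-weight estimates for the
Cauchy transform.

The point of this note is that none of these tools is needed if one splits $\calH$ along
a different vector. Our main result is

\begin{t2}
In the setting of Theorem~1, let $\calL_1$ be the cyclic subspace for $C$ generated by
\begin{equation} \label{1.2}
\eta=\varphi_1+i\varphi_2.
\end{equation}
Then $C$ is purely absolutely continuous on $\calL_1^\perp$. Hence the singular component
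of $\eta$ is a cyclic vector for the singular part of $C$, and Theorem~1 holds.
\end{t2}

{\it Remark.} Here is the reason for the factor $i$. If $P$ is the orthogonal projection
onto $\calK_1$ and $\eta'=\varphi_1-i\varphi_2$, then
\[
i[C,P]=\tfrac{\lambda}{2}\bigl[(\eta,\dott)\eta-(\eta',\dott)\eta'\bigr],
\]
so this commutator has one sign on vectors orthogonal to $\eta$. That a commutator of one
sign forces absolute continuity is the idea of Putnam \cite{Put} and Kato \cite{Kato},
and the estimate on intervals in Step~3 below is a form of the standard proof of their
theorem (see, e.g., \cite[Theorem~6.4]{HK}). The commutator with a half-space projection
is also familiar, as a current; see \cite{ABJ} for the unitary case. What we add to these
ideas and to Simon's splitting is the choice \eqref{1.2}, which we have not seen used for
this purpose.

\medskip
Section~2 contains the whole proof of Theorem~2, and the Aronszajn--Donoghue theorem
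comes out there as a corollary. The remaining sections follow the plan of \cite{Sim}:
Jacobi matrices in Section~3, the unitary and unbounded versions in Section~4, and
Schr\"odinger operators in Section~5. Inner products are linear in the second factor, and
$\abs{I}$ denotes the length of an interval or arc $I$.

\section{Proof of Theorem~2} \label{s2}

Let $P$ be the orthogonal projection onto $\calK_1$. Let $\calL_2=\calL_1^\perp$, which
reduces $C$, and let $\psi$ be the orthogonal projection of $\varphi_1$ onto $\calL_2$.

\smallskip
{\it Step 1: $\psi$ is cyclic for $C\restriction\calL_2$.} Let $\calN$ be the orthogonal
sum of $\calL_1$ and the cyclic subspace of $\psi$. It is $C$-invariant and contains
$\eta$ and $\varphi_1$, so it contains $\varphi_2$ and $\varphi$. By \eqref{1.1}, it is
then invariant under $A_1\oplus A_2$. Since $\varphi_j$ is cyclic for $A_j$, we get
$\calN=\calH$.

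\smallskip
{\it Step 2: An identity on $\calL_2$.} Let $u\in\calL_2$. Then
$(\varphi_1,u)=(\psi,u)$, and $(\eta,u)=0$ gives $(\varphi_2,u)=-i(\psi,u)$. Thus, for
real $x$,
\begin{align*}
(Pu,(C-x)u)&=(Pu,(A_1-x)Pu)+\lambda(u,\varphi_1)(\varphi,u)\\
&=(Pu,(A_1-x)Pu)+\lambda(1-i)\abs{(\psi,u)}^2 .
\end{align*}
The first term on the right is real, so
\begin{equation} \label{2.1}
\Ima\,(Pu,(C-x)u)=-\lambda\abs{(\psi,u)}^2 .
\end{equation}

\smallskip
{\it Step 3: The spectral measure $\mu$ of $\psi$ for $C$ is absolutely continuous.}
Given a bounded interval $I$ with midpoint $x$, take $u=\chi_I(C)\psi\in\calL_2$. By the
spectral theorem,
\[
(\psi,u)=\norm{u}^2=\mu(I),\qquad \norm{(C-x)u}\leq\tfrac12\abs{I}\,\norm{u}.
\]
So \eqref{2.1} and the Schwarz inequality give
$\abs{\lambda}\,\mu(I)^2\leq\tfrac12\abs{I}\,\mu(I)$, that is,
\begin{equation} \label{2.2}
\mu(I)\leq\frac{\abs{I}}{2\abs{\lambda}} .
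\end{equation}
Hence $\mu$ vanishes on sets of Lebesgue measure zero.

\smallskip
By Steps~1 and~3, $C\restriction\calL_2$ is absolutely continuous. The singular subspace
of $C$ therefore lies in $\calL_1$. The projection onto it commutes with $C$, so it takes
the cyclic vector $\eta$ of $\calL_1$ to a cyclic vector for the singular part of $C$.
\qed

\medskip
We can now run Simon's implication backwards. (For changes of boundary condition, a
deduction of this kind is in \cite{SW}.)

\begin{corollary}[Aronszajn--Donoghue] \label{C2.1}
If $v$ is cyclic for a bounded selfadjoint operator $A$ and $\lambda\neq0$ is real, then
the singular parts of the spectral measures of $A$ and $B=A+\lambda(v,\dott)v$ are
mutually singular.
\end{corollary}

\begin{proof}
Take $A_1=A_2=A$, and let each $\varphi_j$ be a copy of $v/\sqrt2$. The unitary map
$f\oplus g\mapsto 2^{-1/2}[(f+g)\oplus(f-g)]$ carries $C$ to $B\oplus A$. So the direct
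sum of the singular parts of $B$ and $A$ is a cyclic operator. The projection onto the
first summand commutes with this operator, and hence is its spectral projection for some
Borel set $S$. The first summand is then carried by $S$ and the second by
$\bbR\setminus S$.
\end{proof}

\section{Application to Jacobi Matrices} \label{s3}

Given bounded sequences $a_n>0$ and $b_n\in\bbR$, $n\in\bbZ$, let $J$ act on
$\ell^2(\bbZ)$ by
\[
(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}.
\]

\begin{theorem} \label{T3.1}
The singular component of $\delta_{-1}+i\delta_0$ is cyclic for the singular part of $J$.
\end{theorem}

\begin{proof}
As in \cite{Sim}, put $\varphi=\delta_{-1}+\delta_0$. Subtracting
$a_{-1}(\varphi,\dott)\varphi$ from $J$ removes the two entries that link the sites $-1$
and $0$. What is left is a direct sum of half-line Jacobi matrices, with cyclic vectors
$\delta_{-1}$ and $\delta_0$. Now use Theorem~2 with $\lambda=a_{-1}$.
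\end{proof}

\section{Unitary and Unbounded Selfadjoint Operators} \label{s4}

The same three steps prove the two extensions in \cite[Section~4]{Sim}. In this section,
the cyclic subspace of a vector is the smallest reducing subspace containing it.

Let $U=U_1\oplus U_2$ and $W$ be unitary on $\calH=\calK_1\oplus\calK_2$, with $W-U$ of
rank one. Let $\varphi=\varphi_1+\varphi_2$, $\varphi_j\in\calK_j$, be a unit vector
orthogonal to $\ker(W-U)$, and assume that $\varphi_j$ is cyclic for $U_j$. Label the
summands so that $\varphi_1\neq0$.

\begin{theorem} \label{T4.1}
The singular component of $\varphi_1$ is cyclic for the singular part of $W$. In
particular, that part has multiplicity at most one.
\end{theorem}

\begin{proof}
The unitary operator $U^*W$ fixes every vector orthogonal to $\varphi$ and is not the
identity, so
\begin{equation} \label{4.1}
U^*W=1+(\omega-1)(\varphi,\dott)\varphi,\qquad \abs{\omega}=1,\quad\omega\neq1.
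\end{equation}
Let $\calL_1$ be the cyclic subspace of $\varphi_1$ for $W$, let $\calL_2=\calL_1^\perp$,
and let $\psi$ be the projection of $\varphi_2$ onto $\calL_2$. A subspace that reduces
$W$ and contains $\varphi_1$ and $\varphi_2$ reduces $U^*W$ by \eqref{4.1}. It therefore
reduces $U$, and so is all of $\calH$. As in Step~1, $\psi$ is cyclic for
$W\restriction\calL_2$.

For $u\in\calL_2$, we have $Pu\perp\varphi_1$ and $(\varphi,u)=(\psi,u)$. By \eqref{4.1},
$PWu=U[Pu+(\omega-1)(\psi,u)\varphi_1]$. With
$c=\abs{\omega-1}^2\norm{\varphi_1}^2>0$, it follows that
\begin{equation} \label{4.2}
c\,\abs{(\psi,u)}^2=\norm{PWu}^2-\norm{\zeta Pu}^2\leq2\norm{u}\,\norm{(W-\zeta)u}
\end{equation}
whenever $\abs{\zeta}=1$. Take $u=\chi_I(W)\psi$, where $I$ is an arc with midpoint
$\zeta$, and let $\mu$ be the spectral measure of $\psi$ for $W$. Then \eqref{4.2} gives
$c\,\mu(I)^2\leq\abs{I}\,\mu(I)$. So $\mu$ is absolutely continuous, and we finish as in
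Section~2.
\end{proof}

Now let $A_1$, $A_2$, and $C$ be selfadjoint, not necessarily bounded, on $\calK_1$,
$\calK_2$, and $\calH$. Assume that
\[
D=(C-i)^{-1}-(A_1\oplus A_2-i)^{-1}
\]
has rank one, and that $(\ker D)^\perp$ is spanned by $\varphi_1+\varphi_2$, where
$\varphi_j$ is cyclic for $A_j$ and $\varphi_1\neq0$.

\begin{theorem} \label{T4.2}
The singular component of $\varphi_1$ is cyclic for the singular part of $C$.
\end{theorem}

\begin{proof}
The Cayley transforms $W=1+2i(C-i)^{-1}$ and $U_j=1+2i(A_j-i)^{-1}$ satisfy $W-U=2iD$.
Since $x\mapsto(x+i)/(x-i)$ is a diffeomorphism of $\bbR$ onto
$\partial\bbD\setminus\{1\}$, passing to them changes neither cyclic subspaces nor
singular subspaces. So Theorem~\ref{T4.1} applies.
\end{proof}

\section{Application to Schr\"odinger Operators} \label{s5}

We end with the theorem of Kac and Gilbert, using the reduction in
\cite[Section~5]{Sim}. (The reduction given there for extended CMV matrices can be
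combined with Theorem~\ref{T4.1} in the same way.) Let $H=-\frac{d^2}{dx^2}+V$, where
$V\in L^1_{\mathrm{loc}}(\bbR)$ is real and both ends are limit point. Let $H_1$ and
$H_2$ be the corresponding Dirichlet operators on $(0,\infty)$ and $(-\infty,0)$. For
nonreal $z$, let $w_z\in L^2(\bbR)$ solve $-w''+Vw=zw$ on each half-line, with
$w_z(0\pm)=1$.

\begin{theorem} \label{T5.1}
The singular component of $\chi_{(0,\infty)}w_{-i}$ is cyclic for the singular part of
$H$. In particular, the singular spectrum of $H$ is simple.
\end{theorem}

\begin{proof}
We use two standard facts of Weyl--Titchmarsh theory \cite[Chapter~9]{Tes}. First, the
formula for the Green's function $G$ of $H$ gives $G(0,0;i)\neq0$ and
\[
(H-i)^{-1}-(H_1\oplus H_2-i)^{-1}=G(0,0;i)\,(w_{-i},\dott)\,w_i .
\]
Second, the eigenfunction expansion that turns $H_j$ into multiplication by $E$ on a
scalar space $L^2(\bbR,d\rho_j)$ sends the restriction of $w_{-i}$ to a nonzero multiple
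of $(E+i)^{-1}$. This function has no zeros, so the restriction is cyclic for $H_j$.
These are the hypotheses of Theorem~\ref{T4.2}.
\end{proof}

\end{document}
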